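# Norms, orthogonality and completeness in the Bethe ansatz for $p$-curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tarasov and Varchenko constructed Bethe vectors for KZ-type connections in characteristic $p$ and proved that these vectors, if nonzero, are eigenvectors of the $p$-curvature. They asked whether the vectors are nonzero, orthogonal and complete, and what their norms are. We prove a norm formula, orthogonality, and nonvanishing at every isolated Bethe point, for arbitrary symmetric Cartan data and arbitrary parameters. For their two $\mathfrak{sl}_2$ connections we give a necessary and sufficient condition for completeness, valid at every point of the base. Completeness always fails in degrees at least $p$. For generic parameters, the central elements $f^p$ restore it.

## 1. Introduction

### 1.1. Setting

Let $K$ be an algebraically closed field of characteristic $p>2$. Fix $\kappa\in K^\times$ and distinct $z_1,\dots,z_n\in K$. The map
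$$\wp(a)=a^p-\kappa^{p-1}a$$
is $\mathbb F_p$-linear, with kernel $\kappa\mathbb F_p$.

Take a finite set of simple roots with an arbitrary symmetric $K$-valued pairing. Let $\mathfrak g$ be generated by $e_\alpha,f_\alpha,h_\alpha$, with relations
$$[e_\alpha,f_\beta]=\delta_{\alpha\beta}h_\alpha,\quad [h_\alpha,e_\beta]=(\alpha,\beta)e_\beta,\quad [h_\alpha,f_\beta]=-(\alpha,\beta)f_\beta,\quad [h_\alpha,h_\beta]=0 .$$
Let $M$ be the tensor product of $n$ Verma modules with highest vectors $v_m$, where $h_\alpha v_m=(\Lambda_m,\alpha)v_m$. Let $S$ be the tensor product of their Shapovalov forms. These are the symmetric forms for which $v_m$ has norm $1$ and $e_\alpha$ is adjoint to $f_\alpha$.

Fix simple roots $\alpha_1,\dots,\alpha_r$, with repetitions allowed, and a weight $\lambda$. Put
$$a_{ij}=(\alpha_i,\alpha_j),\qquad \Lambda_{mi}=(\Lambda_m,\alpha_i),\qquad \lambda_i=(\lambda,\alpha_i).$$
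Let $U\subset\mathbb A^r$ be defined by $t_i\ne t_j$ for $i\neq j$ and $t_i\ne z_m$. The group $G=\{\sigma\in S_r:\alpha_{\sigma(i)}=\alpha_i\text{ for all }i\}$ acts freely on $U$.

A *list system* $P$ distributes $1,\dots,r$ into $n$ ordered lists. Writing $(i_1,\dots,i_k)$ for the $m$-th list, put
$$\omega_P=\prod_m\frac1{(t_{i_1}-t_{i_2})\cdots(t_{i_{k-1}}-t_{i_k})(t_{i_k}-z_m)},\qquad v_P=\bigotimes_m f_{\alpha_{i_1}}\cdots f_{\alpha_{i_k}}v_m .$$
The weight function of [SV1] is $w=\sum_P\omega_Pv_P$. It is $G$-invariant. With $T_i=t_i^p$ and $Z_m=z_m^p$, set
$$\phi_i=-\lambda_i-\sum_m\frac{\Lambda_{mi}}{t_i-z_m}+\sum_{j\ne i}\frac{a_{ij}}{t_i-t_j},\qquad
\tilde\phi_i=-\lambda_i^p-\sum_m\frac{\wp(\Lambda_{mi})}{T_i-Z_m}+\sum_{j\ne i}\frac{\wp(a_{ij})}{T_i-T_j},$$
$$D_i^\pm=\partial_{t_i}\pm\phi_i/\kappa,\qquad \Delta^\pm=\prod_i(D_i^\pm)^{p-1},\qquad I^\pm=\Delta^\pm w .$$

A *Bethe point* of degree $r$ is a common zero $x\in U$ of the $\tilde\phi_i$. Its $G$-orbit is a *Bethe orbit*. The vector $I^+(x)$ is the Bethe vector of [TV], and $I^-(x)$ is the Bethe vector for $-\kappa$. The Bethe equations for $\kappa$ and $-\kappa$ coincide. The two KZ connections are dual under $S$ (see [VV, BMV]), so we pair $I^+$ with $I^-$.

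For an isolated Bethe point $x$, define
$$Q_x=K[[T-x^p]]/(\tilde\phi),\qquad A_x=K[[t-x]]/(\tilde\phi),\qquad \mu_x=\dim Q_x,$$
$$W_x^\pm=\{(1\otimes\xi)I^\pm:\xi\in A_x^*\}\subset M .$$
Here $I^\pm$ is viewed in $M\otimes A_x$. The space $W_x^\pm$ contains $I^\pm(x)$ and depends only on the orbit of $x$. We call $x$ *nondegenerate* if $\mu_x=1$.

**The $\mathfrak{sl}_2$ case.** Here $a_{ij}=2$, $\Lambda_{mi}=\Lambda_m\in K$ and $\lambda_i=\lambda\in K$. Write $|\Lambda|=\sum_m\Lambda_m$. With $\Omega=e\otimes f+f\otimes e+\frac12h\otimes h$, the Hamiltonians and the $p$-curvature operators are
$$H_m=-\frac\lambda2h^{(m)}-\sum_{j\ne m}\frac{\Omega^{(m,j)}}{z_m-z_j},\qquad C_m=(\partial_{z_m}+H_m/\kappa)^p .$$
Let $M[r]$ be the degree $r$ part of $M$. The two examples of [TV] are:

* the KZ case $\lambda=0$, where we assume $n\ge2$ and put $\mathcal V=M[r]\cap\ker e$;
* the dynamical case $\lambda\ne0$, where we put $\mathcal V=M[r]$.

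### 1.2. Previous results

The main theorem of Tarasov and Varchenko [TV] applies to connections with an integral representation. In these examples it says that $I^+(x)$, *if nonzero*, is a joint eigenvector of the $C_m$ with explicit eigenvalues. It also extends this vector to a flat eigensection on a Frobenius neighbourhood. Nonvanishing, completeness, norms and orthogonality are posed there as questions.

The closest other results I know of are the following.

* Etingof and Varchenko [EV] proved that the $p$-curvature of a periodic pencil is isospectral to the Frobenius-twisted Hamiltonians. This gives conjugacy where the spectrum is simple.
* Varchenko and Vologodsky [VV] treated $\mathfrak{sl}_2$ with $r=1$, $\Lambda_m=1$ and $\lambda=0$. For $\kappa\notin\mathbb F_p$ they described the connection through the critical set, over the locus where that set is étale. For $\kappa\in\mathbb F_p$ they proved that the $p$-hypergeometric solutions for $\kappa$ and $-\kappa$ are orthogonal.
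* Belkale, Mukhin and Varchenko [BMV] extended this orthogonality to higher $r$, for $\kappa=\pm2$, $\Lambda_m=1$ and $n$ odd.

For the ordinary Gaudin model over $\mathbb C$, the norm formula is proved in [MV, V], and degenerate critical points are studied in [MTV]. Those results concern $w$ rather than $\Delta^\pm w$. They are the model for our statements.

### 1.3. New results

**Theorem A (norms and orthogonality).** *The following hold for all data as in §1.1.*

1. *For any Bethe points $x,x'$, isolated or not,*
$$S\big(I^+(x),I^-(x')\big)=\begin{cases}(-\kappa^{1-p})^r\,\det\big(\partial\tilde\phi_i/\partial T_j\big)(x),&x'\in Gx,\\[2pt] 0,&x'\notin Gx.\end{cases}$$
2. *If $x$ is isolated, possibly degenerate, then $I^\pm(x)\ne0$ and $\dim W_x^\pm=\mu_x$. The form $S$ pairs $W_x^+$ and $W_x^-$ perfectly. Moreover $S(W_x^+,W_{x'}^-)=0$ for every isolated $x'\notin Gx$.*

*In particular, the sum of the $W_x^+$ over the isolated orbits is direct and injects into $M/\ker S$.*

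The remaining theorems concern $\mathfrak{sl}_2$.

**Theorem B (nonvanishing).** *Every Bethe point is isolated, and hence every Bethe vector is nonzero, unless $\lambda=0$ and there are integers $j_m\ge0$ with $\Lambda_m-j_m\in\kappa\mathbb F_p$ and $\sum_m j_m\le2r-2$.*

Some exception is necessary. Take $r=1$, $\lambda=0$, $n<p$ and all $\Lambda_m=-\kappa$. Then every point of $U$ is a Bethe point. With $\Phi=\prod_m(t-z_m)$, we get $I^+=\Phi^{-1}\partial_t^{p-1}(\Phi w)=0$ for degree reasons.

**Theorem C (completeness at every point).** *Let $r\ge1$, and let $z_1,\dots,z_n$ be any distinct points. We have $\mathcal V=\bigoplus_xW_x^+$, summed over the isolated Bethe orbits, if and only if all of the following hold:*

* (i) *$r<p$;*
* (ii) *$r=1$ or $\kappa\notin\mathbb F_p$;*
* (iii) *$\Lambda_m-j\notin\kappa\mathbb F_p$ for all $m$ and $0\le j\le r-1$;*
* (iv) *if $\lambda=0$, then $|\Lambda|-j\notin\kappa\mathbb F_p$ for $r-1\le j\le2r-2$.*

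*Under these conditions all Bethe points are isolated, and:*

1. *The $C_m$ generate a subalgebra of $\operatorname{End}\mathcal V$ isomorphic to $\prod_xQ_x$, over which $\mathcal V$ is free of rank one. The $W_x^+$ are the joint generalized eigenspaces.*
2. *Every joint eigenvector in $\mathcal V$ is a multiple of $I^+(x)$ for exactly one Bethe orbit.*
3. *If $\kappa\notin\mathbb F_p$, the $C_m$ are simultaneously conjugate to the operators $(\kappa^{-p}-\kappa^{-1})H_m'$, up to additive scalars. Here the $H_m'$ are the Hamiltonians on the space $\mathcal V'$ for the data*
$$\Lambda_m'=\wp(\Lambda_m)/\wp(1),\qquad z_m'=z_m^p,\qquad\lambda'=\lambda^p/\wp(1).$$

The last theorem treats all degrees at once, including $r\ge p$, and also covers integral weights. Put $\Gamma=\mathbb F_p+\kappa\mathbb F_p$. Let $d(a)=a+1$ for $a\in\{0,\dots,p-1\}$, and $d(a)=p$ for $a\notin\mathbb F_p$. The quotient $\overline M=M/\ker S$ is a tensor product of simple modules and has dimension $\prod_md(\Lambda_m)$.

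**Theorem D (all degrees).** *Let $\kappa\notin\mathbb F_p$. Let $x$ run over the isolated Bethe orbits of all degrees $r(x)\ge0$.*

1. *Suppose each $\Lambda_m$ lies in $\mathbb F_p$ or outside $\Gamma$. For every $z$ and all but finitely many $\lambda$, the vectors $I^+(x)$ project to a basis of $\overline M$.*
2. *Let $\lambda=0$. Suppose either that none of $\Lambda_1,\dots,\Lambda_n,|\Lambda|$ lies in $\Gamma$, or that the $\Lambda_m$ are nonnegative integers with sum less than $p$. For generic $z$, the vectors $f^jI^+(x)$ with $0\le j<d(|\Lambda|-2r(x))$ project to a basis of $\overline M$.*

*In either case, if no $\Lambda_m$ lies in $\Gamma$, then the products of these vectors with the monomials in $(f^{(1)})^p,\dots,(f^{(n)})^p$ form a basis of $M$ consisting of joint eigenvectors of the $C_m$.*

The main new ingredient is Proposition 2.1, an identity valid for every weighted hyperplane arrangement. We make no claim about completeness beyond $\mathfrak{sl}_2$.

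## 2. A determinant identity

In this section $U\subset\mathbb A^r$ is the complement of any finite set of hyperplanes $\ell_H=0$, where $\ell_H=\ell_{H0}+\sum_i\ell_{Hi}t_i$. For arbitrary $\gamma_H,\lambda_i\in K$, put
$$\phi_i=-\lambda_i+\sum_H\frac{\gamma_H\ell_{Hi}}{\ell_H},\qquad\tilde\phi_i=-\lambda_i^p+\sum_H\frac{\wp(\gamma_H)\ell_{Hi}^p}{\ell_H^p}.$$
This includes the setting of §1.1. Define $D_i^\pm$ and $\Delta^\pm$ as before. For a fixed sign the $D_i^\pm$ commute. The formula $(\partial+g)^p=\partial^p+g^p+\partial^{p-1}(g)$ gives
$$(D_i^\pm)^p=\pm\kappa^{-p}\tilde\phi_i. \tag{2.1}$$

On $U\times U$, with coordinates $(t,s)$, put $u_j=t_j-s_j$ and
$$B_{ij}=-\sum_H\frac{\gamma_H\ell_{Hi}\ell_{Hj}}{\ell_H(t)\ell_H(s)},\qquad
\tilde B_{ij}=-\sum_H\frac{\wp(\gamma_H)\ell_{Hi}^p\ell_{Hj}^p}{\ell_H(t)^p\ell_H(s)^p}.$$
Then
$$\phi_i(t)-\phi_i(s)=\sum_jB_{ij}u_j,\qquad\tilde\phi_i(t)-\tilde\phi_i(s)=\sum_j\tilde B_{ij}u_j^p, \tag{2.2}$$
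and $\tilde B_{ij}(t,t)=\partial\tilde\phi_i/\partial T_j$.

Finally, put $E=\Delta_s^-\big(\prod_ju_j^{p-1}\big)$, where the subscript names the variables acted on. On the diagonal, the only surviving term is the one in which all $r(p-1)$ derivatives fall on $\prod_j u_j^{p-1}$. Hence
$$E(t,t)=((p-1)!)^r=(-1)^r. \tag{2.3}$$

**Proposition 2.1.** *In $\mathcal O(U\times U)$, modulo the ideal generated by all $\tilde\phi_i(t)$ and $\tilde\phi_i(s)$,*
$$\Delta_t^+\Delta_s^-\det B\equiv\kappa^{r(1-p)}E\det\tilde B .$$

The proof realizes the two sides as the top components of two homotopic maps of Koszul complexes. The passage from a de Rham complex to the Koszul complex of its $p$-curvature is in the spirit of Cartier's isomorphism and of [OV]. No result from there is used.

*Proof.* Let $R=\mathcal O(U\times U)/(\tilde\phi_1(s),\dots,\tilde\phi_r(s))$. All derivatives of the $\tilde\phi_i$ vanish, so the commuting operators
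$$X_i=\partial_{t_i}+\phi_i(t)/\kappa,\qquad Y_i=\partial_{s_i}-\phi_i(s)/\kappa$$
act on $R$. By (2.1), they satisfy $X_i^p=\kappa^{-p}\tilde\phi_i(t)$ and $Y_i^p=0$ there.

Let $\mathcal E$ be the exterior algebra over $R$ on $\theta_1,\dots,\theta_r$. Put
$$\beta_j=\kappa^{-1}\sum_iB_{ij}\theta_i,\quad\tilde\beta_j=\kappa^{-p}\sum_i\tilde B_{ij}\theta_i,\quad\upsilon=\sum_ju_j^p\theta_j,\quad\eta=\kappa^{-p}\sum_i\tilde\phi_i(t)\theta_i .$$
For $J\subset\{1,\dots,r\}$, write $\theta_J,\beta_J,\tilde\beta_J$ for the products in increasing order. For $j\notin J$, define the sign $\epsilon(j,J)$ by $\theta_j\theta_J=\epsilon(j,J)\theta_{J\cup j}$.

*Step 1.* The odd derivation $\delta=\sum_i\theta_i(\partial_{t_i}+\partial_{s_i})$ kills every $u_j$. It also kills every $\beta_j$, because
$$(\partial_{t_k}+\partial_{s_k})B_{ij}=\sum_H\gamma_H\ell_{Hi}\ell_{Hj}\ell_{Hk}\frac{\ell_H(t)+\ell_H(s)}{\ell_H(t)^2\ell_H(s)^2}$$
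is symmetric in $i$ and $k$. By (2.2), the operator $\mathsf d=\sum_i\theta_i(X_i+Y_i)$ equals $\delta+\sum_ju_j\beta_j$. Therefore the elements $\zeta_J=\big(\prod_{j\notin J}u_j^{p-1}\big)\beta_J$ satisfy
$$\mathsf d\zeta_J=\sum_{j\notin J}\epsilon(j,J)\,u_j^p\,\zeta_{J\cup j}. \tag{2.4}$$

*Step 2.* Define a $K$-linear map $\mathcal C:\mathcal E\to\mathcal E$ by
$$\mathcal C(g\theta_J)=\Big(\prod_{j\in J}X_j^{p-1}\Big)\Delta_s^-(g)\,\theta_J .$$
It commutes with multiplication by each $u_j^p$. Since $\Delta_s^-Y_i=0$ and $X_i^{p-1}X_i=\kappa^{-p}\tilde\phi_i(t)$, we have
$$\mathcal C(\mathsf d\omega)=\eta\,\mathcal C(\omega)\qquad(\omega\in\mathcal E). \tag{2.5}$$

*Step 3.* Define degree-preserving $R$-linear maps $F,F':\mathcal E\to\mathcal E$ on the basis by
$$F(\theta_J)=\mathcal C(\zeta_J),\qquad F'(\theta_J)=E\tilde\beta_J .$$
Both are maps of complexes $(\mathcal E,\upsilon\wedge)\to(\mathcal E,\eta\wedge)$. For $F$ this follows from (2.4) and (2.5). For $F'$ it follows from $\sum_ju_j^p\tilde\beta_j=\eta$, which is (2.2) in $R$.

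In degree $0$ both maps are multiplication by $E$. In degree $r$ they are multiplication by
$$\kappa^{-r}\Delta_t^+\Delta_s^-\det B\qquad\text{and}\qquad\kappa^{-pr}E\det\tilde B, \tag{2.6}$$
respectively.

*Step 4.* The transpose of $F-F'$ is a map of homological Koszul complexes
$$K_\bullet\big(\kappa^{-p}\tilde\phi(t);R\big)\longrightarrow K_\bullet(u_1^p,\dots,u_r^p;R)$$
which vanishes in degree $0$. The source consists of free modules.

The target is exact in positive degrees. Indeed, $R$ is a localization of a polynomial ring in $t$ over $\mathcal O(U)/(\tilde\phi(s))$, and the $u_j^p=t_j^p-s_j^p$ are monic polynomials in distinct variables.

The map is therefore null-homotopic. In the top degree $r$, it consequently factors through the differential of the source, whose entries are $\pm\kappa^{-p}\tilde\phi_i(t)$. So the two elements (2.6) agree modulo the $\tilde\phi_i(t)$. ∎

By (2.2) and Cramer's rule, we also have, for every $j$,
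$$u_j^p\det\tilde B\equiv0\quad\text{modulo }\big(\tilde\phi(t),\tilde\phi(s)\big). \tag{2.7}$$

## 3. The scalar product of weight functions

Return to §1.1. The matrix $B$ is now
$$B_{ij}=\frac{a_{ij}}{(t_i-t_j)(s_i-s_j)}\quad(i\ne j),\qquad B_{ii}=\sum_m\frac{\Lambda_{mi}}{(t_i-z_m)(s_i-z_m)}-\sum_{j\ne i}B_{ij}.$$

The next lemma is classical over $\mathbb C$. For $\mathfrak{sl}_2$ it is Richardson's formula (see [Sk]). In general it expresses the Schechtman–Varchenko description of the Shapovalov form [SV1]. We give a proof that works in any characteristic.

**Lemma 3.1.** $\;S(w(t),w(s))=\sum_{\sigma\in G}\det B(t,\sigma s)$.

*Proof.* View the $m$-th list as the sequence $t_{i_1},\dots,t_{i_k},z_m$. Let $P$ be a list system on a set of indices not containing $i$, and let $\tau$ be one of its entries. Inserting $t_i$ immediately before $\tau$ multiplies $\omega_P$ by
$$\frac1{t_i-\tau}-\frac1{t_i-\tau^-},$$
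where $\tau^-$ is the predecessor of $\tau$. The second term is absent if $\tau$ has no predecessor. Telescoping gives
$$\sum_{P'}\omega_{P'}=\frac{\omega_P}{t_i-\tau}, \tag{3.1}$$
where $P'$ runs over the insertions of $t_i$ anywhere before $\tau$ in the list of $\tau$.

For a list system on all the indices, let $m(i)$ be the number of the list containing $i$. Write $j\succ i$ if $j$ comes after $i$ in that list. The commutation relations give
$$e_\alpha v_P=\sum_{i:\,\alpha_i=\alpha}\Big(\Lambda_{m(i)i}-\sum_{j\succ i}a_{ij}\Big)v_{P\setminus i}.$$
Collecting the coefficients of each $\Lambda_{mi}$ and $a_{ij}$ by means of (3.1), we obtain
$$e_\alpha w=\sum_{i:\,\alpha_i=\alpha}\Big(\sum_m\frac{\Lambda_{mi}}{t_i-z_m}-\sum_{j\ne i}\frac{a_{ij}}{t_i-t_j}\Big)w_{\hat\imath}, \tag{3.2}$$
where $w_{\hat\imath}$ is the weight function without the variable $t_i$.

To compute $S(v_P,w(s))$, move the $f$'s across $S$ in each tensor factor and repeatedly apply the case $n=1$ of (3.2). The result is
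$$S(v_P,w(s))=\sum_{\sigma\in G}b_P(\sigma s),\qquad b_P(s)=\prod_i\Big(\frac{\Lambda_{m(i)i}}{s_i-z_{m(i)}}-\sum_{j\succ i}\frac{a_{ij}}{s_i-s_j}\Big).$$
It remains to show that $\det B=\sum_P\omega_P(t)b_P(s)$.

By the Cauchy–Binet formula, $\det B$ is a $K(s)$-linear combination of products of $r$ factors $1/\ell_H(t)$ with independent linear parts. Such a product corresponds to a forest on the vertices $t_i,z_m$ with exactly one $z_m$ in each component. Removing a leaf $t_i$ and using (3.1) shows by induction that the product lies in the span of the $\omega_P$.

To extract the coefficient of $\omega_P$, substitute $t_{i_b}=z_m+\epsilon^b$ along each list of $P$, multiply by $\prod_i(t_i-z_{m(i)})$, and set $\epsilon=0$. The ratio $(t_i-z_{m(i)})/(t_i-\tau)$ becomes $1$ if $\tau$ comes after $t_i$ in its list, and $0$ otherwise. So this operation sends $\omega_{P'}$ to $\delta_{PP'}$.

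Apply it to $\det B$ by multiplying the $i$-th row of $B$ by $t_i-z_{m(i)}$. At $\epsilon=0$ the matrix is triangular for the order given by the lists. The product of its diagonal entries is $b_P(s)$. ∎

## 4. Proof of Theorem A

The operators $\Delta^\pm$ commute with $G$. So Proposition 2.1 and Lemma 3.1 give
$$S(I^+(t),I^-(s))\equiv\kappa^{r(1-p)}\sum_{\sigma\in G}(E\det\tilde B)(t,\sigma s)\quad\text{modulo }\big(\tilde\phi(t),\tilde\phi(s)\big). \tag{4.1}$$
Evaluate at a pair of Bethe points $(x,x')$. By (2.7), the term indexed by $\sigma$ vanishes unless $\sigma x'=x$. At most one $\sigma$ has this property. Part 1 now follows from (2.3) and $\tilde B_{ij}(t,t)=\partial\tilde\phi_i/\partial T_j$.

For isolated $x,x'$, read (4.1) in the local ring $A_x\otimes A_{x'}$. If $\sigma x'\ne x$, some coordinate of $t-\sigma s$ is a unit there, so (2.7) again kills that term. This proves $S(W_x^+,W_{x'}^-)=0$ for $x'\notin Gx$. It also gives
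$$S(I^+(t),I^-(s))=\kappa^{r(1-p)}E\det\tilde B\quad\text{in }A_x\otimes A_x. \tag{4.2}$$

We use Wiebe's lemma [BH, §2.3], which holds in every characteristic. It states that if $g_1,\dots,g_r$ generate a proper ideal of finite codimension in $K[[y_1,\dots,y_r]]$, and $g_i=\sum_jg_{ij}y_j$, then $\det(g_{ij})$ generates the socle of the quotient. In particular, this determinant is nonzero in the quotient. The following consequence is a standard property of Bezoutians.

**Lemma 4.1.** *If $\Theta\in Q_x\otimes Q_x$ is a unit multiple of $\det\tilde B$, then $\xi\mapsto(1\otimes\xi)\Theta$ is an isomorphism of $Q_x$-modules $Q_x^*\to Q_x$.*

*Proof.* As in (2.7), $\Theta$ is killed by every $T_j\otimes1-1\otimes T_j$. Hence the map is $Q_x$-linear. The socle of $Q_x^*$ is spanned by evaluation at $x$, and its image is a unit multiple of $\det\tilde B(t,x)$. This is nonzero by Wiebe's lemma, since
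$$\tilde\phi_i=\sum_j\tilde B_{ij}(t,x)(T_j-x_j^p).$$
A map that is injective on the socle is injective. The dimensions agree, so it is bijective. ∎

The algebra $A_x$ is free over $Q_x$, with basis $\prod_i(t_i-x_i)^{k_i}$, $0\le k_i<p$. Hence $Q_x$ is the joint kernel of the $\partial_{t_i}$ on $A_x$.

By (2.1), $D_i^\pm\Delta^\pm=0$ on $A_x$. So the $D_i^\pm$ kill both $I^\pm$ and
$$\varepsilon^\pm=\Delta^\pm\prod_i(t_i-x_i)^{p-1}.$$
The element $\varepsilon^\pm$ is a unit, since its value at $x$ is $(-1)^r$. Thus $J^\pm=I^\pm/\varepsilon^\pm$ is killed by all $\partial_{t_i}$, and so it lies in $M\otimes Q_x$. We obtain surjections
$$\iota_x^\pm:Q_x^*\to W_x^\pm,\qquad\xi\mapsto(1\otimes\xi)J^\pm . \tag{4.3}$$

By (4.2), the element $\Theta=S(J^+(t),J^-(s))$ equals $\det\tilde B$ times a unit of $A_x\otimes A_x$. Both $\Theta$ and $\det\tilde B$ lie in $Q_x\otimes Q_x$. Taking the coefficient of $1$ in the monomial basis, we may replace the unit by a unit of $Q_x\otimes Q_x$.

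By Lemma 4.1, the pairing
$$S(\iota_x^+\xi,\iota_x^-\xi')=(\xi\otimes\xi')\Theta$$
is nondegenerate on $Q_x^*$. Hence the maps (4.3) are isomorphisms, and $S$ pairs $W_x^+$ and $W_x^-$ perfectly. Evaluation at $x$ is sent to $(-1)^rI^\pm(x)$, which is therefore nonzero. This proves Theorem A. ∎

The following corollary extends the orthogonality relations of [VV, BMV] to all Cartan data, weights and levels over $\mathbb F_p$.

**Corollary 4.2.** *Let $r\ge1$, $\lambda=0$, and $\kappa,a_{ij},\Lambda_{mi}\in\mathbb F_p$. Choose nonzero polynomials $\Phi^\pm$ with $\partial_{t_i}\Phi^\pm=\pm\phi_i\Phi^\pm/\kappa$ such that $\Phi^\pm w$ is polynomial in $t$. Let $P_l^\pm$ be the coefficient of $\prod_it_i^{pl_i+p-1}$ in $\Phi^\pm w$; these are the $p$-hypergeometric vectors of [SV2]. Then $S(P_l^+,P_{l'}^-)=0$ for all $l,l'$.*

*Proof.* All $\tilde\phi_i$ vanish identically, so Theorem A gives $S(I^+(t),I^-(s))=0$ on $U\times U$. Now compare coefficients, using
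$$\Phi^\pm I^\pm=\Big(\prod_i\partial_{t_i}^{p-1}\Big)(\Phi^\pm w)=(-1)^r\sum_lP_l^\pm t^{pl}.\qquad∎$$

## 5. Proofs of Theorems B and C

From now on $\mathfrak g=\mathfrak{sl}_2$. Put $\nu=\wp(1)$ and $L_m=\wp(\Lambda_m)$. Note that $\nu=0$ exactly when $\kappa\in\mathbb F_p$.

### 5.1. The action on $W_x^+$

Let $f(t)=\sum_mf^{(m)}/(t-z_m)$ and $v=v_1\otimes\dots\otimes v_n$. By (3.1), $w=f(t_1)\cdots f(t_r)v$, which is the weight function of [TV]. Put
$$\psi_m=\frac{\lambda\Lambda_m}2+\sum_i\frac{\Lambda_m}{t_i-z_m}+\sum_{j\ne m}\frac{\Lambda_m\Lambda_j/2}{z_m-z_j},\qquad g_{im}=-\frac{f^{(m)}}{t_i-z_m}\prod_{j\ne i}f(t_j)v .$$
The integral representation used in [TV] rests on the standard identities
$$(H_m+\psi_m)w=\sum_i\phi_ig_{im},\qquad\partial_{z_m}w=\sum_i\partial_{t_i}g_{im}. \tag{5.1}$$
The second is immediate. The first follows by moving $H_m$ to the right, using
$$[H_m,f(t)]=\frac{f^{(m)}\big(\lambda+\sum_jh^{(j)}/(t-z_j)\big)-f(t)h^{(m)}}{t-z_m},$$
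$$[[H_m,f(t)],f(s)]=\frac{2f^{(m)}}{t-s}\Big(\frac{f(t)}{s-z_m}-\frac{f(s)}{t-z_m}\Big).$$

We now run the argument of [TV] modulo the Bethe ideal $(\tilde\phi)$, treating $z$ as a variable. The operator $\nabla_m=\partial_{z_m}+(H_m+\psi_m)/\kappa$ commutes with the $D_i^+$ and with multiplication by the $\tilde\phi_i$. Its $p$-th power is $C_m+\kappa^{-p}\tilde\psi_m$ [TV, §§2, 5], where
$$\tilde\psi_m=\frac{\lambda^p\Lambda_m^p}2+\sum_i\frac{L_m}{T_i-Z_m}+\sum_{j\ne m}\frac{\wp(\Lambda_m\Lambda_j/2)}{Z_m-Z_j}.$$
By (5.1), $\nabla_mw=\sum_iD_i^+g_{im}$. Applying $\Delta^+$ gives $\nabla_mI^+\equiv0$ modulo $(\tilde\phi)$, and therefore $\nabla_m^pI^+\equiv0$. Specializing $z$ and dividing by $\varepsilon^+$, we get
$$C_m\,\iota_x^+(\xi)=\iota_x^+\big(-\kappa^{-p}\tilde\psi_m\cdot\xi\big)\qquad(\xi\in Q_x^*). \tag{5.2}$$

If $\lambda=0$, then (3.2) reads $ew=\mp\kappa\sum_iD_i^\pm w_{\hat\imath}$. Hence $eI^\pm\equiv0$ modulo $(\tilde\phi)$. So $W_x^\pm\subset\mathcal V$ in both the KZ and the dynamical case.

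### 5.2. Counting Bethe orbits

We adapt the classical Heine–Stieltjes count; see [Sh] for characteristic zero. Let $r\ge1$. Put $k=n$ if $\lambda\ne0$, and $k=n-1$ if $\lambda=0$. Define
$$N=\binom{r+k-1}r,\qquad\pi(u)=\prod_m(u-Z_m),\qquad q(u)=\pi(u)\Big(\lambda^p+\sum_m\frac{L_m}{u-Z_m}\Big),$$
and let $\mathcal Dy=\nu\pi y''-qy'$ for $y\in K[u]$. Then $\mathcal Du^l=\rho_lu^{l+k-1}+(\text{lower terms})$, with constants $\rho_l$ satisfying
$$\rho_r-\rho_l=\begin{cases}-(r-l)\lambda^p,&\lambda\ne0,\\(r-l)\,\wp(r+l-1-|\Lambda|),&\lambda=0.\end{cases} \tag{5.3}$$

Let $\mathcal X\subset\mathbb P^r\times\mathbb P^{k-1}$ be the scheme of pairs $([y],[c_0:c])$, with $\deg y\le r$, $c_0$ a scalar and $\deg c\le k-2$, such that
$$c_0\,(\mathcal D-\rho_ru^{k-1})y=cy. \tag{5.4}$$
Both sides have degree at most $r+k-2$. So (5.4) consists of $r+k-1$ bilinear equations on a variety of dimension $r+k-1$.

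On $\mathcal X$ we have $c_0\ne0$, since $c_0=0$ would force $c=0$. We normalize $c_0=1$. The image of $\mathcal X$ in $\mathbb P^{k-1}$ is closed and lies in an affine chart. Hence **only finitely many $c$ occur**.

Let $\mathcal X^\circ\subset\mathcal X$ be the open subscheme where $y$ has degree $r$, is squarefree, and is coprime to $\pi$. There we take $y$ monic, and (5.4) says that $y$ divides $\mathcal Dy$, with $c$ determined by division. For $y=\prod_i(u-T_i)$ we have
$$(\mathcal Dy)(T_i)=\pi(T_i)\,y'(T_i)\,\tilde\phi_i .$$
Where the $T_i$ are distinct, the map $T\mapsto y$ is étale and the Vandermonde matrix is invertible. So the points of $\mathcal X^\circ$ are the Bethe orbits, and the local ring at an isolated orbit is $Q_x$.

**Proof of Theorem B.** Suppose some Bethe point is not isolated. Then $\mathcal X^\circ$ is infinite, so it contains two different monic polynomials $y_1,y_2$ with the same $c$.

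Their Wronskian $\mathrm{Wr}=y_1y_2'-y_1'y_2$ has degree at most $2r-2$. It is nonzero, since otherwise the squarefree polynomial $y_1$ would divide $y_2$. From $y_1\mathcal Dy_2=y_2\mathcal Dy_1$ we get
$$\nu\,\frac{\mathrm{Wr}'}{\mathrm{Wr}}=\lambda^p+\sum_m\frac{L_m}{u-Z_m}.$$
The value at infinity gives $\lambda=0$. The residues give $\wp(\Lambda_m-j_m)=0$, where $j_m=\operatorname{ord}_{Z_m}\mathrm{Wr}$, and $\sum_m j_m\le2r-2$. Nonvanishing at isolated points is part of Theorem A. ∎

**Lemma 5.1.** *The sum of the $\mu_x$ over the isolated Bethe orbits is at most $N$. Equality holds if and only if (i)–(iv) hold, and in that case $\mathcal X=\mathcal X^\circ$ is finite.*

*Proof.* The Bézout number of (5.4) is $N$, and $\mathcal O(1,1)$ is very ample. In the refined Bézout theorem all contributions are then nonnegative. An isolated point contributes its length, and every positive-dimensional component contributes a positive amount [F, Proposition 7.1 and Theorem 12.2]. Thus $\sum\mu_x\le N$, and equality forces $\mathcal X=\mathcal X^\circ$.

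Conversely, if $\mathcal X=\mathcal X^\circ$, then $\mathcal X$ is projective and lies in an affine chart. It is then finite, and equality holds. So we must show that $\mathcal X=\mathcal X^\circ$ is equivalent to (i)–(iv).

Assume (i)–(iv), and let $(y,c)\in\mathcal X$.

* If $\deg y=l<r$, the coefficient of $u^{l+k-1}$ in (5.4) gives $\rho_l=\rho_r$. By (5.3), this contradicts (i) or (iv).
* If $y$ has a root of order $j\ge2$ outside the $Z_m$, then $y\mid\mathcal Dy$ gives $\nu j(j-1)=0$. This contradicts (i) or (ii).
* If $y$ has a root of order $j\ge1$ at $Z_m$, then similarly $j\,\wp(j-1-\Lambda_m)=0$. This contradicts (i) or (iii).

Hence $\mathcal X=\mathcal X^\circ$.

For the converse, we use that $l+k-1$ bilinear equations on $\mathbb P^l\times\mathbb P^{k-1}$ always have a solution. If (iv) fails, then $\rho_l=\rho_r$ for some $l<r$. Restricted to $\deg y\le l$, the system (5.4) has $l+k-1$ equations. A solution lies outside $\mathcal X^\circ$.

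Now suppose that (iv) holds but another condition fails. Choose a polynomial $g$ as follows.

* If $r\ge p$, take $g=u^p$.
* If $r\ge2$ and $\nu=0$, then $\deg q=k\ge1$; for $\lambda=0$ this uses (iv). Take $g=(u-u_0)^2$, where $q(u_0)=0$.
* If $\wp(\Lambda_m-j)=0$ with $0\le j<r$, take $g=(u-Z_m)^{j+1}$.

In each case $\deg g\le r$, and $\mathcal D$ preserves $gK[u]$. Put $l=r-\deg g$ and restrict (5.4) to multiples $y$ of $g$. This gives $l+k-1$ equations on $\mathbb P^l\times\mathbb P^{k-1}$. Again a solution lies outside $\mathcal X^\circ$. ∎

### 5.3. Proof of Theorem C

If $\lambda\ne0$, then $\dim\mathcal V=N$. If $\lambda=0$, then
$$\dim\mathcal V\ge\dim M[r]-\dim M[r-1]=N .$$
Equality holds here under (i) and (iii). Indeed, let $f^jv_1$ be the lowest power occurring in the first tensor factor of a nonzero vector of $\mathcal V$. Applying $e$ gives $j(\Lambda_1-j+1)=0$, so $j=0$. Thus a vector of $\mathcal V$ is determined by its component with first factor $v_1$, and such components form a space of dimension $N$.

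By Theorem A, the subspace $\bigoplus_xW_x^+$ of $\mathcal V$ has dimension $\sum_x\mu_x$. The criterion now follows from Lemma 5.1.

Assume (i)–(iv), and put $Q=\mathcal O(\mathcal X)=\prod_xQ_x$. By (5.2), we have $\mathcal V\cong Q^*$, with $C_m$ acting as $-\kappa^{-p}\tilde\psi_m$.

We claim that the $\tilde\psi_m$ generate $Q$. Up to an additive constant, $\tilde\psi_m$ equals $-L_my'(Z_m)/y(Z_m)$. So (5.4) at $u=Z_m$ gives
$$c(Z_m)=\pi'(Z_m)\tilde\psi_m+\text{constant}.$$
Since $\deg c<n$, interpolation puts all coefficients of $c$ in the subalgebra generated by the $\tilde\psi_m$.

Write $y=\sum_ly_lu^l$ with $y_r=1$. For $l<r$, the coefficient of $u^{l+k-1}$ in (5.4) expresses $(\rho_l-\rho_r)y_l$ as a polynomial in $y_{l+1},\dots,y_r$ and the coefficients of $c$. As $\rho_l\ne\rho_r$, descending induction proves the claim.

By Lemma 4.1, $Q^*$ is free of rank one over $Q$. This proves assertion 1. The joint eigenvectors of $Q$ in $Q^*$ are the nonzero multiples of the evaluation functionals. These correspond to the vectors $I^+(x)$, which proves assertion 2.

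For assertion 3, use $T$ as the variables for the primed data. Then $\phi_i'=\tilde\phi_i/\nu$ and $B'=\tilde B/\nu$. By Lemma 3.1 and (2.7), the scalar product of two copies of $w'$ equals $\nu^{-r}\det\tilde B$ in $Q_x\otimes Q_x$. It vanishes in $Q_x\otimes Q_{x'}$ for different orbits.

By Lemma 4.1, the map $\xi\mapsto(1\otimes\xi)w'$ is therefore injective on $Q^*$. By (3.2), its image lies in $\mathcal V'$. Condition (iii) gives $\Lambda_1'\notin\{0,\dots,r-1\}$, so $\dim\mathcal V'=N$ as above. Thus $\mathcal V'\cong Q^*$, and by (5.1) the operator $H_m'$ acts as $-\psi_m'$.

Finally, $\tilde\psi_m-\nu\psi_m'$ does not depend on $T$, and $\kappa^{-p}\nu=\kappa^{-p}-\kappa^{-1}$. ∎

## 6. Proof of Theorem D

We produce enough nondegenerate orbits by degeneration, following the method of Reshetikhin and Varchenko [RV], and then apply Theorem A. In degree $0$ there is one Bethe point, the empty one, with $I^\pm=v$.

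We work in the variables $T$, $Z$ and $\lambda^p$. It suffices to construct the orbits over $K((\epsilon))$. Indeed, tuples of nondegenerate solutions of prescribed degrees, lying in distinct orbits, form a scheme étale over the parameter space. If this scheme is nonempty, its image is open and dense.

**Orbits in case 1.** Fix $Z$ and put $\lambda^p=1/\epsilon$. Choose integers $0\le r_m<d(\Lambda_m)$ and split the variables into blocks of sizes $r_m$. In block $m$, substitute $T_i=Z_m+\epsilon\xi_i$. Then
$$\epsilon\tilde\phi_i=-1-\frac{L_m}{\xi_i}+\sum_{j\ne i\text{ in block }m}\frac{2\nu}{\xi_i-\xi_j}+O(\epsilon).$$

At $\epsilon=0$ the blocks decouple into Bethe systems with $n=1$ and $\lambda=1$. Each nonempty block satisfies (i)–(iv) and has $N=1$. By Lemma 5.1 it has a nondegenerate solution.

Hensel's lemma lifts these solutions to $K[[\epsilon]]$. Different choices of $(r_m)$ give different orbits, as one sees from $T$ modulo $\epsilon$. We obtain $\prod_md(\Lambda_m)$ nondegenerate orbits.

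**Orbits in case 2.** We show by induction on $n$ that, for generic $Z$, there is a set of nondegenerate orbits with
$$\sum_xd(|\Lambda|-2r(x))=\prod_md(\Lambda_m). \tag{6.1}$$

Let $n=2$. Conditions (i)–(iv) hold in each positive degree $j<\min(d(\Lambda_1),d(\Lambda_2))$, and $N=1$. So there is one nondegenerate orbit in each such degree, and one in degree $0$. Under either hypothesis on the weights,
$$\sum_{0\le j<\min(d(\Lambda_1),d(\Lambda_2))}d(\Lambda_1+\Lambda_2-2j)=d(\Lambda_1)d(\Lambda_2). \tag{6.2}$$
This is (6.1) for $n=2$.

Let $n\ge3$. Under the first hypothesis, some pair of weights has sum outside $\Gamma$. Otherwise
$$2\Lambda_1=(\Lambda_1+\Lambda_2)+(\Lambda_1+\Lambda_3)-(\Lambda_2+\Lambda_3)$$
would lie in $\Gamma$. Renumber so that this pair is $\Lambda_{n-1},\Lambda_n$. Under the second hypothesis any pair will do.

For each $0\le j<\min(d(\Lambda_{n-1}),d(\Lambda_n))$, the weights
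$$\Lambda_1,\ \dots,\ \Lambda_{n-2},\ \Lambda_{n-1}+\Lambda_n-2j \tag{6.3}$$
satisfy the same hypothesis. Choose $Z_1,\dots,Z_{n-1}$ generic for all these systems, and put $Z_n=Z_{n-1}+\epsilon$. For $j$ of the variables, substitute $T_i=Z_{n-1}+\epsilon\xi_i$ and multiply their equations by $\epsilon$.

At $\epsilon=0$ the system decouples into two parts. One is the degree $j$ system for the weights $\Lambda_{n-1},\Lambda_n$ at the points $0,1$. The other is the system for the weights (6.3). Hensel's lemma lifts every pair of nondegenerate solutions. The resulting orbits are distinct modulo $\epsilon$. The induction hypothesis and (6.2) now give (6.1).

**The basis property.** In both cases the orbits just constructed give exactly $\dim\overline M$ vectors. Pair them with the corresponding vectors built from $I^-$. Vectors of different degrees are orthogonal. So in case 1, Theorem A shows that the Gram matrix is diagonal and invertible.

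In case 2 the vectors $I^\pm(x)$ are killed by $e$. Therefore
$$S\big(f^jI^+(x),f^{j'}I^-(x')\big)=\delta_{jj'}\;j!\prod_{i=0}^{j-1}\big(|\Lambda|-2r(x')-i\big)\;S\big(I^+(x),I^-(x')\big).$$
In the stated range of $j$, this matrix is again diagonal and invertible. So in both cases the vectors project to a basis of $\overline M$.

There is no further isolated orbit $x'$. If there were, $W_{x'}^-$ would be orthogonal to all these vectors and would lie in $\ker S$, contrary to Theorem A.

Finally, suppose no $\Lambda_m$ lies in $\Gamma$. Then $\ker S=\sum_m(f^{(m)})^pM$. The module $M$ is graded and free of rank $p^n$ over $K[(f^{(1)})^p,\dots,(f^{(n)})^p]$. By the graded Nakayama lemma, our $p^n$ homogeneous vectors form a basis over this ring.

The element $f^p$ is central in $U(\mathfrak{sl}_2)$, so each $(f^{(m)})^p$ commutes with all the Hamiltonians. When $\lambda=0$, so does the diagonal action of $f$. These operators do not depend on $z$, so they commute with the $p$-curvature operators. Hence all the resulting basis vectors of $M$ are joint eigenvectors. ∎
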